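\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\Es}{\mathbb E}
\newcommand{\PBr}{\mathbb P_{\mathrm{Br}}}
\newcommand{\mas}{\mathbf m}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\cu}{\mathcal U}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bra}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Fixed points of the cut-tree transform]{Fixed points of the cut-tree transform beyond the Brownian Continuum Random Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

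\begin{abstract}
The cut-tree of a measured real tree is the genealogy of its Aldous--Pitman fragmentation. Bertoin and Miermont showed that the Brownian Continuum Random Tree has the same law as its cut-tree, and Addario-Berry, Dieuleveut and Goldschmidt raised the question whether this fixed point is unique and attractive. We show that it is neither, even up to scaling. Every invertible measure-preserving transformation of a standard probability space is a factor of a stationary sequence of iterated cut-trees. These trees are compact and binary, with Hausdorff dimension $1$ and infinite packing dimension, and their law attracts a dense set of initial laws. We also prove that the Brownian sequence is mixing, so that uniqueness and attractivity do hold among absolutely continuous laws. The construction rests on the logarithmic divergence of the record process on a line.
\end{abstract}

\maketitle

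\section*{Introduction}

Aldous's Brownian Continuum Random Tree (CRT) is the scaling limit of critical Galton--Watson trees with finite variance, conditioned on their size (\cite{Aldous}). It also governs the way these trees are destroyed. In the procedure of Meir and Moon (\cite{MM}), uniformly chosen edges are removed from the component of the root until the root is isolated. Panholzer (\cite{Panholzer}) and, in general, Janson (\cite{Janson}) proved that the rescaled number of cuts has a Rayleigh limit. Abraham and Delmas (\cite{AD}) realized this limit as a mean separation time $\Theta$ on the CRT, and Hoscheit (\cite{Hoscheit}) found the fluctuations of the number of records around $\Theta$.

The Rayleigh law is also that of the height of a uniform leaf in the CRT. This coincidence was explained by Addario-Berry, Broutin and Holmgren (\cite{ABH}) and by Bertoin and Miermont (\cite{BM}). The latter showed that $\Theta$ is the height of a leaf in a second tree, the \emph{cut-tree}, which is again a Brownian CRT. Stable trees (\cite{Dieuleveut}) and inhomogeneous continuum random trees (\cite{BW1}) satisfy similar identities for different cutting rules, in which branching points are removed. The reverse transformation is described in \cite{BW2,ADG}.

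One would like to know whether this identity characterizes the Brownian CRT. Albenque and Goldschmidt (\cite{AG}) proved that the CRT is, up to scale, the only fixed point of an operation that glues three trees together, and that it is attractive. Addario-Berry, Dieuleveut and Goldschmidt (\cite[Section 1.4]{ADG}) asked for analogous results for cut-tree operations. Uniqueness has recently been obtained for another dynamics on trees by Curien and Marzouk (\cite{CM}), but we know of no earlier result for the cut-tree. We shall see that the answer is negative for the transform of Bertoin and Miermont. We first fix the framework.

\subsection*{Trees and arrays}

A \emph{tree} is a compact real tree $(T,d)$ with a root $\emptyset$ and a Borel probability measure $\mas$. Its length measure is denoted by $\ell$, and its closed balls by $B(x,r)$. We call $T$ a \emph{continuum tree} if it is binary (no point has degree larger than three) and if $\mas$ is diffuse, is carried by the leaves and has full support. The Brownian CRT is the continuum tree coded by twice the normalized Brownian excursion; its law is $\PBr$.

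Let $\xi_0=\emptyset$ and let $(\xi_i,\ i\ge1)$ be iid with law $\mas$. The \emph{array} of $T$ is $D=(d(\xi_i,\xi_k),\ i,k\ge0)$. For a deterministic or random tree $T$, we write $[T]$ for the law of $D$. We identify two trees if their arrays have the same law, which amounts to ignoring isometries and branches without mass. The resulting space $\mathbb T$ carries the Gromov--Prokhorov topology. A tree is a measurable function of its array, and $T_n$ converges to $T$ in distribution if and only if $[T_n]\to[T]$ (see \cite{GPW}).

\subsection*{The cut-tree}

As in \cite{AP}, let $\cn$ be a Poisson measure on $T\times\mathbb R_+$ with intensity $\ell\otimes dt$. An atom $(x,t)$ is a \emph{cut} at $x$ at time $t$, and the components left by the cuts made up to time $t$ are the \emph{fragments}. For $i,k\ge1$, let $t_{ik}$ be the time of the first cut on $\bra{\xi_i}{\xi_k}$. The mass of the fragment containing $\xi_i$ is
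\[
 m_i(t)=\lim_{n\to\infty}\frac1n\,\#\{1\le k\le n:\ t_{ik}>t\}.
\]
Following \cite{BM}, set
\begin{equation}\label{eq:cut}
 D'_{0i}=\int_0^\infty m_i(t)\,dt,\qquad
 D'_{ik}=\int_{t_{ik}}^\infty\big(m_i(t)+m_k(t)\big)\,dt .
\end{equation}
Thus $D'_{01}$ is the mean separation time $\Theta$ of $T$ re-rooted at $\xi_1$. If $D'$ is finite and spans a real tree with compact completion, we say that the cut-tree \emph{exists}. It is this completion, rooted at $0$ and endowed with the limit of the empirical measures of the indices (see Lemma \ref{lem:tree}), and we denote it by $\cut(T)$. Iterated cut-trees are built with fresh Poisson measures.

\subsection*{Fixed points}

A law $\mathbb Q$ on $\mathbb T$ is a \emph{fixed point} if, for $T$ with law $\mathbb Q$, the cut-tree exists a.s.\ and has law $\mathbb Q$. Multiplying distances in $T$ by $c$ divides those in $\cut(T)$ by $c$. Hence a Brownian CRT multiplied by an independent factor $c$ is a fixed point whenever $c$ and $1/c$ have the same law. The question is whether there are others.

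\begin{theorem}\label{th:main}
Let $\sigma$ be an invertible measure-preserving transformation of a standard probability space $(\Omega,\nu)$. There exist a fixed point $\mathbb Q$ and a measurable map $\pi:\mathbb T\to\Omega$ with the following properties, where $T$ has law $\mathbb Q$.
\begin{itemize}
\item[(i)] Almost surely, $T$ is a continuum tree with Hausdorff dimension $1$ and infinite packing dimension.
\item[(ii)] The law of $\pi(T)$ is $\nu$, and $\pi(\cut(T))=\sigma(\pi(T))$ a.s.
\item[(iii)] The initial laws for which all iterated cut-trees exist and converge in distribution to $\mathbb Q$ form a dense set of laws on $\mathbb T$.
\end{itemize}
\end{theorem}

The CRT has dimension $2$, so $\mathbb Q$ is singular with respect to every mixture of rescaled CRTs. Taking for $\sigma$ the identity of $[0,1]$ and conditioning on $\pi$, we get a continuum of mutually singular fixed points satisfying (i). Cyclic permutations give periodic orbits of laws, of every period. By (iii), every neighbourhood of $\PBr$ contains a law whose iterates converge to a non-Brownian limit. Such laws cannot be absolutely continuous with respect to $\PBr$:

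\begin{theorem}\label{th:mixing}
Let $T_0$ be a Brownian CRT and $T_{n+1}=\cut(T_n)$. For all $f,g\in L^2(\PBr)$,
\[
 \lim_{n\to\infty}\Es[g(T_0)f(T_n)]=\Es[g(T_0)]\,\Es[f(T_0)].
\]
In particular, the iterates of any law absolutely continuous with respect to $\PBr$ converge to $\PBr$ on every Borel set, and $\PBr$ is the only fixed point among these laws.
\end{theorem}

\begin{remark}
We do not claim that distances have finite mean under $\mathbb Q$, nor that $\mathbb Q$ is invariant under uniform re-rooting. We do not know whether one of these extra requirements would restore uniqueness.
\end{remark}

Here is the idea behind Theorem \ref{th:main}. We perturb the dynamics by attaching to every sampled point, at every step, a pendant edge of prescribed length, which we call a \emph{leg}. On a tree with finite length and $\mas=a\ell$, a typical fragment has mass about $2a/t$ at a large time $t$, so the integrals in \eqref{eq:cut} diverge logarithmically. Legs of length $\epsilon$ stop the divergence at time $1/\epsilon$. The cut-tree then looks as if it had legs of length $2a\log(1/\epsilon)$. In this way, any finite sequence of legs can be imitated by a sequence of much shorter ones, at the cost of three preparatory steps. We repeat this along nested Rokhlin towers, so that the legs vanish and the preparatory steps become negligible. Removing a defect by corrections at ever finer scales is an idea that goes back to Nash (\cite{Nash}), and the use of nested towers is standard in ergodic theory.

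Section 1 introduces the perturbed dynamics and Section 2 carries out the imitation. Theorem \ref{th:main} is proved in Section 3, and Theorem \ref{th:mixing}, by an independent argument, in Section 4. Three general lemmas are proved in the Appendix.

\section{Legs and discounted cut-trees}

Let $\ca$ be the set of laws of random finite pseudometrics $D$ on $\{0,1,\dots\}$ that embed in a real tree and are exchangeable in the indices $i\ge1$. We view $\ca$ inside the compact space of laws on $[0,\infty]^{\mathbb N\times\mathbb N}$, with a bounded-Lipschitz distance $\dist$. A limit of elements of $\ca$ lies in $\ca$ as soon as its entries are a.s.\ finite.

For $P\in\ca$, we cut the real tree spanned by $D$ and define $t_{ik}$, $m_i$ and $D'$ as above. The frequencies $m_i(t)$ exist by Kingman's paintbox theorem, applied to the exchangeable partition into the blocks $\{k:t_{ik}>t\}$. Let $KP$ be the law of $D'$. The \emph{truncation} of $D'$ at time $t$ is obtained by restricting the integrals in \eqref{eq:cut} to $[0,t]$. Large times are controlled by
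\[
 H(s,t)=\sup_{i\ge1}\int_s^t m_i(u)\,du,\qquad h_P(s,t)=\Es[1\wedge H(s,t)],\qquad h_P(s)=h_P(s,\infty).
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:cont}
Let $P^j\to P$ in $\ca$.
\begin{itemize}
\item[(a)] For $t<\infty$, the truncations of $D'$ at time $t$ converge in law, and $h_{P^j}(s,t)\to h_P(s,t)$ uniformly in $s\le t$.
\item[(b)] If $\lim_{s\to\infty}\limsup_j h_{P^j}(s)=0$, then $KP^j\to KP$, and $h_{P^j}\to h_P$ uniformly.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tree}
Let $P\in\ca$ satisfy $h_P(s)\to0$ as $s\to\infty$. Then $D'$ spans a real tree with compact completion $T'$, the empirical measures of the indices converge a.s., and $KP=[T']$. For every $t$, the tree $T'$ lies within distance $H(t,\infty)$ of a subtree of length at most $t$. If moreover $P=[T]$ for a random tree $T$, then $T'$ is a.s.\ a continuum tree.
\end{lemma}

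For $y>0$, let $P\oplus y$ be the law obtained by adding $y$ to each $D_{0i}$ and $2y$ to each $D_{ik}$, for distinct $i,k\ge1$. This attaches a leg of length $y$ to each sampled point. (Arrays of this kind describe genealogies with dust; see \cite{Gufler}.) Under $[T]\oplus y$, the first cuts on the legs occur at iid exponential times $\tau_i$ with parameter $y$. If $C_i(t)$ is the fragment of $T$ containing $\xi_i$, then
\begin{equation}\label{eq:legs}
 m_i(t)=e^{-yt}\,\mas(C_i(t))\,\ind{\{t<\tau_i\}},\qquad\text{so that}\qquad h_{[T]\oplus y}(s)\le e^{-ys}/y.
\end{equation}

Suppose that $T$ has finite length. The pairs $(C,t)$, where $C$ is a fragment at time $t$, form a binary genealogical tree. We give the element $dt$ at $(C,t)$ the length $e^{-yt}\mas(C)\,dt$, and we take the completion. The result has total length $1/y$, hence is compact, and we endow it with the mass measure $y\ell$. We call it the \emph{discounted cut-tree} $\cut_y(T)$. The points $(C_i(\tau_i),\tau_i)$ are iid with law $y\ell$, and by \eqref{eq:legs} their array is $D'$. Therefore
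\[
 K([T]\oplus y)=[\cut_y(T)].
\]

A \emph{word} is a finite sequence $(y_0,\dots,y_N)$ of positive numbers, its \emph{letters}, together with an initial tree $T_0$ of finite length. Unless we say otherwise, $T_0$ is the one-point tree $\bullet$. We set $T_{n+1}=\cut_{y_n}(T_n)$, and we attach to position $n$ the law $P_n=[T_n]\oplus y_n$. These laws follow the perturbed dynamics
\begin{equation}\label{eq:dyn}
 P_{n+1}=KP_n\oplus y_{n+1}.
\end{equation}
A position is \emph{inner} if it is not one of the last two in its word.

\section{Imitating long legs by short ones}

Our aim here is the following approximation result.

\begin{proposition}\label{prop:refine}
Let $w^1,\dots,w^m$ be words with at least three letters each, and let $(y_0,\dots,y_N)$ be the concatenation of their letters. Let $P_n$ be the law attached to position $n$ within its own word $w^i$, and call $n$ inner if it is inner in $w^i$.
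\begin{itemize}
\item[(a)] There is a sequence of words $(1,a_{-2},a_{-1},a_0,\dots,a_N)$, with laws $Q_{-3},\dots,Q_N$, along which $a_{-2},\dots,a_N$ tend to $0$ and satisfy $a_{n+1}\le\exp(-a_n^{-1/2})<a_n$, and
\begin{equation}\label{eq:refine}
 Q_n\to P_n,\qquad h_{Q_n}\le h_{P_n}+10^4\,y_{n+1}\qquad\text{for every inner }n\ge0.
\end{equation}
\item[(b)] Suppose instead that $w^1$ starts from a binary tree $V$ with finitely many edges and positive length. Then the same holds for a sequence of words $(a_0,\dots,a_N)$, started from trees $V'\supset V$ of the same kind that lie within distance $y_0$ of $V$.
\end{itemize}
\end{proposition}

We need to know at which scale a tree of finite length starts to look like a line. Let $a,\delta>0$ and $r_a=\exp(-2a^{-1/4})$. A tree $S$ is \emph{$(a,\delta)$-regular} if $\ell(S)=1/a$, $\mas=a\ell$, and
\begin{itemize}
\item[(R1)] $\ell(B(x,r))\le a^{-1/5}r$ for all $x\in S$ and $r\le\delta$;
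\item[(R2)] $\ell(B(x,r))\le32r$ for all $x\in S$ and $r\le r_a$;
\item[(R3)] for $x$ outside a set of mass at most $a$, the ball $B(x,r_a)$ is a segment of length $2r_a$ centred at $x$.
\end{itemize}
Proposition \ref{prop:refine} follows from two facts: discounted cut-trees are regular, and a regular tree produces legs of a predictable length.

\begin{proposition}\label{prop:regular}
Fix $\delta>0$. Let $\alpha\in(0,1]$ satisfy $\alpha\log(1/a)\ge200\delta$. Let $T$ be a tree with $\mas=\alpha\ell$ that satisfies \textup{(R2)} with $r_\alpha$ in place of $r_a$. Then $\cut_a(T)$ is $(a,\delta)$-regular with probability tending to $1$ as $a\to0$, uniformly in $\alpha$ and $T$.
\end{proposition}

\begin{proposition}\label{prop:tail}
Fix $\delta,y,\eta>0$, and set $\epsilon=\exp(-y/(2a))$. Under $[S]\oplus\epsilon$, with suprema taken over all $(a,\delta)$-regular trees $S$,
\begin{gather}
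 \lim_{s\to\infty}\limsup_{a\to0}\ \sup_S\ \Pr\left(\left|\int_s^\infty m_1(t)\,dt-y\right|>\eta\right)=0,\label{eq:typical}\\
 \lim_{s\to\infty}\limsup_{a\to0}\ \sup_S\ h_{[S]\oplus\epsilon}(s)\le 9216\,y.\label{eq:worst}
\end{gather}
\end{proposition}

In both proofs, ``with high probability'' means with probability tending to $1$ as $a\to0$, uniformly over the trees allowed in the statement.

\subsection{Proof of Proposition \ref{prop:regular}}

Write $L=\ell(T)=1/\alpha=O(\log(1/a))$ and $J=\lfloor a^{-1/4}\rfloor$. For a point $u=(C,t)$ of $\cut_a(T)$, let $U(u,r)$ be the set of descendants of $u$ within distance $r$, including $u$. Let $\kappa(u,r)$ be the number of branching points in $U(u,r)$ whose time is at most $t+1/a$. We claim that
\begin{equation}\label{eq:volume}
 \ell(B(x,r))\le4r\Big(1+\sup_u\kappa(u,2r)\Big),\qquad x\in\cut_a(T).
\end{equation}
The part of $U(u,r)$ with time at most $t+1/a$ is a union of $1+\kappa(u,r)$ paths of length at most $r$. If one of them ends at a point $(C',t+1/a)$, its length is at least $\mas(C')e^{-at-1}/a$. This is exactly the total length of the subtree above that point. Hence $\ell(U(u,r))\le2r(1+\kappa(u,r))$. Since $B(x,r)\subset U(u,2r)$, where $u$ is the point of the ball closest to the root, we get \eqref{eq:volume}.

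We first count branching points at late times. By Lemma \ref{lem:diam} in the Appendix, with high probability all fragments of $T$ at all times $t\ge1/a$ have diameter at most $60t^{-1}\log t$. For small $a$ this is less than $r_\alpha$, because $\log(1/r_\alpha)=O(\log^{1/4}(1/a))$. By (R2), their lengths are at most $1920\,t^{-1}\log t$.

For $j\ge1$, let $\kappa_j$ be the largest number of cuts that a single fragment of time $j/a$ receives during $[j/a,(j+2)/a]$. Given the fragments of time $j/a$, these numbers are Poisson and their means add up to $2L/a$. When the length bound holds at time $j/a$, each mean is at most $q_j=3840\log(j/a)/j$. The conditional probability of $\{\kappa_j\ge k\}$ is then at most
\[
 \frac{2L}{a}\,\frac{q_j^{k-1}}{k!}.
\]
For $j\ge J$ we have $2L/a\le j^5$ and $q_j=O(j^{-1}\log j)$, so the bound with $k=8$ is $O(j^{-2}\log^7j)$. For $j<J$ we have $q_j=O(\log(1/a))$, so the bound with $k=\lceil a^{-1/6}\rceil$ is smaller than any power of $a$. Summing over $j$, we find that with high probability
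\begin{equation}\label{eq:late}
 \kappa_j\le7\quad(j\ge J),\qquad \kappa_j\le a^{-1/6}\quad(j\ge1).
\end{equation}

For early times, consider the \emph{undiscounted} lengths, defined without the factor $e^{-at}$. A fragment $C$ lives for an exponential time with parameter $\ell(C)$, and $\mas(C)=\alpha\ell(C)$. So, given its ancestry, its edge has an exponential undiscounted length with mean $\alpha$. The undiscounted tree is therefore a Yule tree with rate $1/\alpha$, and the Yule tree that starts with a given edge is independent of the birth time of that edge.

Call an edge \emph{early} if it is born by time $(J+2)/a$. The mean number of early edges is $1+2L(J+2)/a\le a^{-4/3}$. By first moment bounds, the following hold with high probability:
\begin{itemize}
\item[(E1)] there are fewer than $a^{-2}$ early edges;
\item[(E2)] every early edge has undiscounted length at least $a^2$;
\item[(E3)] the Yule tree starting with any early edge has at most $a^{-1/6}$ branching points up to undiscounted height $\frac\alpha7\log(1/a)$.
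\end{itemize}
Indeed, a given edge violates (E2) with probability at most $La^2$. The Yule population at the height in (E3) is geometric with mean $a^{-1/7}$, so a given edge violates (E3) with probability $O(\exp(-a^{-1/42}))$.

Assume \eqref{eq:late} and (E1)--(E3), and let $u=(C,t)$.

Let $r\le\delta$. If $t\ge1/a$, then $\kappa(u,2r)\le\kappa_{\lfloor at\rfloor}\le a^{-1/6}$. If $t<1/a$, the points counted by $\kappa(u,2r)$ are within undiscounted distance $2e^2\delta\le\frac\alpha7\log(1/a)$ of $u$. Applying (E3) to the two edges issued from the first of them gives $\kappa(u,2r)\le1+2a^{-1/6}$. For small $a$, (R1) now follows from \eqref{eq:volume}.

Let $r\le r_a$. If $t\ge J/a$, then $\kappa(u,2r)\le7$. If $t<J/a$, then $\kappa(u,2r)\le1$, because by (E2) two branching points with times at most $(J+2)/a$ are at distance at least $a^2e^{-J-2}>4r_a$. This gives (R2).

Finally, the points with time larger than $J/a$ have mass $e^{-J}$. The other points form a finite tree with at most $a^{-2}$ vertices, and those farther than $r_a$ from all these vertices have the property in (R3). The exceptional mass is thus at most $e^{-J}+32a^{-1}r_a\le a$. \qed

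\subsection{Proof of Proposition \ref{prop:tail}}

Set $t_1=\log^2(1/a)$ and $t_2=\exp(3a^{-1/4})$. Let $M_t$ be the largest mass of a fragment of $S$ at time $t$, so that $m_i(t)\le M_t$ for all $i$. By (R1),
\begin{equation}\label{eq:M2}
 \Es[M_t^2]\le\Es\big[\mas(C_1(t))\big]=\Es\big[e^{-t\,d(\xi_1,\xi_2)}\big]\le e^{-\delta t}+\delta a^{4/5}.
\end{equation}
Hence $\Es[H(s,t_1)]\le2e^{-\delta s/2}/\delta+o(1)$. By Lemma \ref{lem:diam}, with high probability all fragments at all times $t\ge t_1$ have diameter at most $30\log(t/a)/t$. For small $a$ this is less than $\delta$, and it is less than $r_a$ when $t\ge t_2$. On this event, (R1) gives
\[
 H(t_1,t_2)\le30a^{4/5}\log(t_2/a)\log t_2=O(a^{3/10}).
\]
So only the times after $t_2$ matter in \eqref{eq:typical} and \eqref{eq:worst}.

By (R3), with high probability $B(\xi_1,r_a)$ is a segment, both halves of which are cut before time $t_2$. Then $\ell(C_1(t))=\theta^+(t)+\theta^-(t)$ for all $t\ge t_2$. Here $\theta^\pm$ are independent copies of the distance $\theta(t)$ from the origin to the nearest cut on a half-line. This is the linear record process of \cite{AD,Hoscheit}, with space and time exchanged. The variable $\theta(t)$ is exponential with parameter $t$, and for $t\le u$ the difference $\theta(t)-\theta(u)$ is independent of $\theta(u)$. Thus $\operatorname{Cov}(\theta(t),\theta(u))=u^{-2}$, and $\int_{t_2}^v\theta(t)\,dt$ has mean $\log(v/t_2)$ and variance at most $2\log(v/t_2)$. For $v=a/\epsilon$, as well as for $v=1/(a\epsilon)$, it follows that
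\[
 a\int_{t_2}^v\big(\theta^+(t)+\theta^-(t)\big)\,dt\longrightarrow y\quad\text{in probability.}
\]
With high probability $\tau_1$ lies between these two values of $v$, and $e^{-\epsilon t}\ge e^{-a}$ up to the smaller one. By \eqref{eq:legs}, this proves \eqref{eq:typical}.

For \eqref{eq:worst}, condition on the fragments at time $t_2$ and assume that their diameters are at most $r_a$. For a fragment $C$ at time $t\ge t_2$, with ancestor $C_u$ at time $u$, put $A(C,t)=\int_{t_2}^t\ell(C_u)\,du$. Let $c=1/9216$ and
\[
 W_t=\sum_C\ell(C)^2e^{cA(C,t)}.
\]
A fragment with length $l$ has diameter $\Delta\ge l/32$, by (R2). Cuts fall in the middle third of a diameter at rate $\Delta/3$. Such a cut leaves two pieces with lengths $l_1,l_2\ge\Delta/3$, and reduces the sum of squared lengths by $2l_1l_2\ge l\Delta/3$. The other cuts also reduce it. The mean rate of decrease is therefore at least $l\Delta^2/9\ge cl^3$, which compensates the growth of the exponential factor. So $W$ is a nonnegative supermartingale with $W_{t_2}\le a^{-2}$, and $\sup_tW_t\le a^{-3}$ with probability at least $1-a$. On this event, every fragment with $\ell(C)\ge\epsilon$ satisfies
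\[
 aA(C,t)\le c^{-1}a\log(a^{-3}\epsilon^{-2})=9216\,y+o(1).
\]
The times at which $\ell(C_i(t))<\epsilon$ contribute at most $a\epsilon\int_0^\infty e^{-\epsilon t}dt=a$ to the integral of $m_i$. Hence $H(t_2,\infty)\le9216\,y+o(1)$ with high probability. \qed

\subsection{Proof of Proposition \ref{prop:refine}}

We first reduce to a single word. In the concatenation, replace the last letter of each $w^i$ by a large number $R$. The tree that follows such a letter has total length $1/R$, so it tends to $\bullet$ as $R\to\infty$. We apply \eqref{eq:legs}, \eqref{eq:dyn} and Lemma \ref{lem:cont}(b) successively along each $w^i$. At every inner position $n$, the law in the long word then tends to $P_n$, and its function $h$ tends uniformly to $h_{P_n}$. The letter $y_{n+1}$ has not been changed. By a diagonal argument, it is enough to treat one word $(y_0,\dots,y_N)$, with $9500$ in place of $10^4$.

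For (a), put $y_{N+1}=1$ and $a_{-3}=1$, let $a_{-2}\to0$, and define
\begin{equation}\label{eq:letters}
 a_n=\exp\left(-\frac{y_{n+1}}{2a_{n-1}}\right),\qquad -1\le n\le N.
\end{equation}
The conditions on the letters hold once $a_{-2}$ is small. Let $S_{-3}=\bullet$ and $S_{n+1}=\cut_{a_n}(S_n)$, so that $Q_n=[S_n]\oplus a_n$ and $KQ_n=[S_{n+1}]$. The tree $S_{-2}$ is a unit segment. By Proposition \ref{prop:regular}, for every fixed $\delta$, the tree $S_{-1}$ is $(a_{-2},\delta)$-regular with high probability. By the same proposition and induction, $S_n$ is $(a_{n-1},y_n/400)$-regular with high probability for $0\le n\le N$. Thus Proposition \ref{prop:tail} applies to $Q_n$ for $-1\le n\le N$, with $y=y_{n+1}$.

Under $Q_{-1}$ we may use \eqref{eq:M2} with $\delta$ arbitrarily large. So $\Pr(t_{12}>t)=\Es[m_1(t)]\to0$ for each $t>0$. Together with \eqref{eq:typical}, this gives $[S_0]\to[\bullet]\oplus y_0=P_0$.

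Suppose that $[S_n]\to P_n$. Then $Q_n\to P_n$, as $a_n\to0$. On $\{t_{ik}\le s\}$, the entry $D'_{ik}$ is its truncation at time $s$ plus $\int_s^\infty(m_i+m_k)$. Likewise $D'_{0i}$ is its truncation plus $\int_s^\infty m_i$. The limiting probability of $\{t_{ik}>s\}$ is at most $e^{-2y_ns}$. Let $a_{-2}\to0$ and then $s\to\infty$. Lemma \ref{lem:cont}(a) and \eqref{eq:typical} give, for $n<N$,
\[
 [S_{n+1}]=KQ_n\longrightarrow KP_n\oplus y_{n+1}=P_{n+1}.
\]
Hence $Q_n\to P_n$ for all $0\le n\le N$. By \eqref{eq:worst}, there is $t$ such that eventually $h_{Q_n}(t)\le9400\,y_{n+1}$. This bounds $h_{Q_n}(s)$ for $s\ge t$. For $s\le t$, we use $h_{Q_n}(s)\le h_{Q_n}(s,t)+h_{Q_n}(t)$ and Lemma \ref{lem:cont}(a). Part (a) follows.

For (b), we build $S_0=V'$ by hand. Choose $k$ points of $V$, at distance at least $k^{-2}$ from each other and from the vertices, whose empirical measure tends to the mass measure of $V$ as $k\to\infty$. At each of them, graft a planted complete binary tree with $k$ generations of edges, all of length $y_0/k$. Endow the resulting tree with its normalized length measure, and let $1/a_{-1}=\ell(V)+y_0(2^k-1)$ be its length.

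This tree has $O(k2^k)$ edges, all of length at least $k^{-2}$ for large $k$. A ball of radius $y_0/20$ meets $O(k2^{k/10})$ of them. So $S_0$ is $(a_{-1},y_0/20)$-regular for large $k$. With probability tending to $1$, finitely many samples fall in distinct grafted trees, within their last $\sqrt k$ generations. Hence $[S_0]\to[V]\oplus y_0=P_0$. We define $a_0,\dots,a_N$ by \eqref{eq:letters}, and the same induction applies. \qed

\section{Proof of the main theorem}

We shall apply Proposition \ref{prop:refine} infinitely many times. The map $K$ is not continuous, and it is the second part of \eqref{eq:refine} that lets us pass to the limit.

\begin{lemma}\label{lem:limit}
Let $P^j=[T^j]\oplus y_j$ converge to a law $P$. Suppose that there are $z_j>0$ such that, for all large $j$,
\[
 y_j\le2^{-j},\qquad z_j\le\exp(-y_j^{-1/2}),\qquad z_{j+1}\le z_j/2,\qquad h_{P^{j+1}}\le h_{P^j}+10^4z_j.
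\]
Then every limit point of $(KP^j)$ belongs to $\ca$. If $P\in\ca$, then $h_P(s)\to0$ as $s\to\infty$, and $KP^j\to KP=[T']$, where $T'$ a.s.\ has Hausdorff dimension at most $1$.
\end{lemma}

\begin{proof}
Let $s_j=y_j^{-1}\log(1/(y_jz_j))$. By \eqref{eq:legs}, $h_{P^j}(s_j)\le z_j$. So $h_{P^l}(s_j)\le Cz_j$ for all $l\ge j$ and large $j$, with $C=1+2\cdot10^4$. In particular, with probability at least $1-Cz_j$, all entries under $KP^l$ are at most $2(s_j+1)$. This proves the first claim.

If $P\in\ca$, Lemmas \ref{lem:cont} and \ref{lem:tree} give $KP^j\to KP=[T']$ and $h_P(s_j)\le Cz_j$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $H(s_j,\infty)\le\rho_j:=j^2z_j$ for large $j$. Then $T'$ lies within distance $\rho_j$ of a subtree of length at most $s_j$. It is therefore covered by $1+2s_j/\rho_j$ balls of radius $2\rho_j$. Both $j$ and $s_j$ are bounded by a fixed power of $\log(1/z_j)$, which gives the bound on the dimension.
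\end{proof}

\subsection{Construction of the fixed point}

Taking the product with an irrational rotation, we may assume that $\sigma$ is aperiodic. We may also assume that $\Omega$ is a Borel subset of $[0,1)$. We use the following form of Rokhlin's lemma, due to Alpern (see \cite{EP}): for an aperiodic invertible measure-preserving transformation and any $n\ge1$, there is a measurable set that almost every orbit visits with gaps $n$ or $n+1$.

Applying it to successive induced transformations, we obtain sets $\Omega_0\supset\Omega_1\supset\cdots$ that are visited with bounded gaps. A \emph{$j$-block} is a stretch of orbit that starts at a visit to $\Omega_j$ and stops just before the next one. We arrange that $0$-blocks have length at least six, and that every $(j+1)$-block is at least $2^{j+1}$ times as long as every $j$-block. In particular $\nu(\Omega_j)\le2^{-j}$.

A point $\omega$ is \emph{$j$-good} if it is not one of the last two points of its $j$-block, and this $j$-block is not the first in its $(j+1)$-block. Then
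\begin{equation}\label{eq:good}
 \nu(\omega\text{ is not $j$-good})\le2\cdot2^{-j}+2^{-j-1}.
\end{equation}
After removing an invariant null set, every point is $j$-good for all large $j$.

The \emph{type} of a $j$-block records its length, the positions of its visits to $\Omega_0,\dots,\Omega_{j-1}$, and the dyadic interval of length $2^{-j}$ containing each of its points. There are finitely many types at each level, and the type of a block determines those of its sub-blocks. A \emph{site} is a type together with a position in it, and $p_j(\omega)$ denotes the site of $\omega$ at level $j$.

We assign to each type a word of the same length, by induction on the level. Each site $p$ then has a letter $y(p)$ and a law $P(p)$. If $p$ has level $j$, we also choose an open ball $\cu(p)$ for $\dist$, with centre $P(p)$ and radius at most $2^{-j}$. At level $0$, all letters and radii equal $1$.

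Treat the types of level $j+1$ one at a time. Let $w^1,\dots,w^m$ be the words of the $j$-blocks that make up the given type, and delete three letters from $w^1$. Proposition \ref{prop:refine}(a) provides words of the right length. We choose one so far along the sequence that:
\begin{itemize}
\item[(C1)] all its letters except the first are less than half of every letter used before;
\item[(C2)] if $p=p_{j+1}(\omega)$ is one of its sites and $\omega$ is $j$-good, then $P(p)\in\cu(p_j(\omega))$.
\end{itemize}

Now consider the sites of level $j+1$ that are not at the first position of their type. Their letters are pairwise distinct. Under $P(p)$ we have $\inf_{i\ge2}D_{1i}=2y(p)$ a.s., so their laws are mutually singular. There are finitely many of them, so we can find disjoint open sets of arrays $O(p)$ such that $Q=P(p)$ satisfies
\begin{equation}\label{eq:open}
 Q(O(p))>1-2^{-j-1},\qquad Q\big(D_{12}\le y(p)\big)<2^{-j-1}y(p)^{j+1}.
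\end{equation}
Both conditions are open in $Q$. We take $\cu(p)$ so small that they hold on its closure. We also require $\cu(p)\subset\cu(p_j(\omega))$ in the situation of (C2). This completes the induction.

\begin{proof}[Proof of Theorem \ref{th:main}, \textup{(i)} and \textup{(ii)}]
Fix $\omega$, and write $P^j_\omega=P(p_j(\omega))$, $y_j=y(p_j(\omega))$ and $z_j=y(p_j(\sigma\omega))$. The balls $\cu(p_j(\omega))$ are eventually nested. Hence $P^j_\omega$ converges to a law $P_\omega$, measurable in $\omega$, which lies in their closures for all large $j$. For large $j$, the points $\omega$ and $\sigma\omega$ are in the same $j$-block, so \eqref{eq:dyn} gives
\[
 P^j_{\sigma\omega}=KP^j_\omega\oplus z_j .
\]
The assumptions of Lemma \ref{lem:limit} hold, by (C1) and Proposition \ref{prop:refine}. Its first claim shows that $P_{\sigma\omega}\in\ca$. As $\sigma$ is invertible, every $P_\omega$ belongs to $\ca$. The second claim then gives
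\begin{equation}\label{eq:equiv}
 KP_\omega=P_{\sigma\omega},
\end{equation}
and shows that every $P_\omega$ is of the form $[T_\omega]$, for a random tree $T_\omega$ of Hausdorff dimension at most $1$. By \eqref{eq:equiv} and the last part of Lemma \ref{lem:tree}, every $T_\omega$ is a continuum tree. It contains a segment, so its Hausdorff dimension is $1$.

Let $\mathbb Q$ be the law of $T_\omega$ when $\omega$ has law $\nu$. By \eqref{eq:equiv} and the invariance of $\nu$, it is a fixed point.

The second bound in \eqref{eq:open} gives $\Es[\mas(B(\xi_1,y_j))]\le2^{-j}y_j^j$ in $T_\omega$, for large $j$. By the Borel--Cantelli lemma, a.s.\ $\mas$-almost every $x$ satisfies $\mas(B(x,y_j))\le y_j^j$ for all large $j$. A closed set of positive mass has a subset of mass $b>0$ on which this holds from a common index on. Covering it requires at least $b\,y_j^{-j}$ sets of diameter $y_j$, so its upper box dimension is infinite. Every countable closed cover of $T_\omega$ contains such a set. The packing dimension is therefore infinite, and (i) is proved.

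For a site $p$ of level $j$ and $D\in O(p)$, let $\pi_j(D)$ be the left endpoint of the dyadic interval recorded at $p$. Put $\pi_j=0$ outside these sets. By the first bound in \eqref{eq:open}, $P_\omega$-a.s.\ we have $D\in O(p_j(\omega))$ for all large $j$, so $\pi_j(D)\to\omega$. For a tree $T$, let $\pi(T)$ be the mean of $\limsup_j\pi_j$ under $[T]$ if this number lies in $\Omega$, and a fixed element of $\Omega$ otherwise. Then $\pi(T_\omega)=\omega$ a.s., and \eqref{eq:equiv} gives $\pi(\cut(T_\omega))=\sigma\omega$ a.s.
\end{proof}

\subsection{The basin of attraction}

\begin{proof}[Proof of Theorem \ref{th:main}, \textup{(iii)}]
The basin is convex, and binary trees with finitely many edges and positive length are dense in $\mathbb T$. So it suffices to approximate the Dirac mass at such a tree $V$. Fix $\eta\in(0,1)$.

Let $\sigma^{n_j}\omega$ be the last point of the $j$-block of $\omega$. The sequence $n_j=n_j(\omega)$ is nondecreasing. It tends to infinity a.s., since $\nu(n_j\le n)\le(n+1)2^{-j}$. Let $j_0$ be the first $j$ with $n_j\ge2$. For $j\ge j_0$, we define a word $u^j$ with $n_j+1$ letters, started from a tree $V^j$. We begin with $u^{j_0}=(\eta,\dots,\eta)$ and $V^{j_0}=V$.

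Given $u^j$, apply Proposition \ref{prop:refine}(b) to $u^j$ followed by the words already assigned to the $j$-blocks that fill the times $n_j+1,\dots,n_{j+1}$, if any. Choose $u^{j+1}$ so that the laws at inner positions move by at most $\eta2^{-j}$. We also ask that its letters be less than $2^{-j-1}$, and less than half of every letter of the input words. Each choice involves finitely many possible data, so the construction is measurable in $\omega$.

Every $n\ge0$ is an inner position of $u^j$ for large $j$. So the laws at position $n$ converge to some $Q_{\omega,n}$. The trees $V^j$ increase, and $V^{j+1}$ lies within distance $\eta2^{j_0-j}$ of $V^j$. The completion $V_\omega$ of their union is thus compact. Endowed with a subsequential limit of their mass measures, it satisfies
\[
 Q_{\omega,0}=[V_\omega],\qquad\dist\big([V_\omega],[V]\oplus\eta\big)\le2\eta.
\]
By \eqref{eq:dyn}, Lemma \ref{lem:limit} and induction on $n$, all iterated cut-trees of $V_\omega$ exist, and $Q_{\omega,n}=K^n[V_\omega]$.

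Fix $j$, and let $n$ exceed the length of every $j$-block. By \eqref{eq:good}, outside a set of $\nu$-measure $O(2^{-j})$ we have $j_0\le j$, and $\sigma^n\omega$ is $i$-good for all $i\ge j$. For such $\omega$, let $i\ge j$ satisfy $n_i<n\le n_{i+1}$. Position $n$ enters the construction of $u^{i+1}$ with the law $P^i_{\sigma^n\omega}$, and it is inner at this step and at all later ones. Hence $Q_{\omega,n}$ and $P_{\sigma^n\omega}$ are both within distance $2^{1-i}$ of $P^i_{\sigma^n\omega}$. Integrating, and using the invariance of $\nu$, we get
\[
 \dist\left(K^n\!\int[V_\omega]\,\nu(d\omega),\ \int P_\omega\,\nu(d\omega)\right)=O(2^{-j}).
\]
So the law of $V_\omega$ under $\nu$ is in the basin of $\mathbb Q$. It tends to the Dirac mass at $V$ as $\eta\to0$.
\end{proof}

\section{Mixing for the Brownian CRT}

Let $Uf(T)=\Es[f(\cut(T))\,|\,T]$. Since $\PBr$ is a fixed point (\cite{BM}), $U$ is a contraction of $L^2(\PBr)$ that preserves means. Theorem \ref{th:mixing} is a consequence of the following fact.

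\begin{proposition}\label{prop:strict}
If $\|Uf\|_2=\|f\|_2$, then $f$ is a.s.\ constant.
\end{proposition}

We shall use a theorem of Camarri and Pitman (\cite{CP}). Let $p$ be a probability measure on a countable set, and let $Y_0,Y_1,\dots$ be iid with law $p$. The \emph{$p$-tree} is obtained by making $Y_{i-1}$ the parent of $Y_i$ whenever $Y_i$ has not appeared before. If $\|p\|_\infty/\|p\|_2\to0$, then the graph distances between independent $p$-samples in this tree, multiplied by $\|p\|_2$, converge jointly in law to the distances between uniform leaves of the CRT.

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Let $g=Uf$, which does not depend on the root. The assumption means that $f(\cut(T))=g(T)$ a.s. We show that $g$ is invariant under a regrafting move, a version of the Aldous--Broder move used in \cite{EPW,ABH}.

Fix $t>0$ and decorate the CRT $T$ with a Poisson set of \emph{notches} of intensity $t\ell$. Pick $\xi$ according to $\mas$. If $\bra\emptyset\xi$ has no notch, do nothing. Otherwise, split $T$ at the notch $x$ of this path that is closest to $\xi$. Glue the two parts by identifying $\emptyset$ with $\xi$, and put the notch at the junction. Root the new tree $\widetilde T$ at the copy of $x$ in the part containing $\xi$.

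The move preserves the law of the decorated tree. Indeed, condition on the length of $\bra\emptyset\xi$, the number of its notches and the collection of decorated subtrees grafted on it. By the spinal decomposition (\cite{LeGall}), the positions of the notches and of the subtrees are then iid uniform. The move permutes the spacings of the notches cyclically. It rotates the positions of the subtrees by an amount that depends only on the notches.

Next, $g(\widetilde T)=g(T)$ a.s. By the Mecke formula, the identity $f(\cut(T))=g(T)$ still holds a.s.\ when an atom $(x,s)$ is added to $\cn$, for $\ell\otimes ds$-almost every $(x,s)$. So it holds when $x$ is any notch and $s$ is an independent exponential variable. Apply this to $T$ and $x$, and to $\widetilde T$ and its junction, with the same $\cn$, the same $s$ and the same samples $\xi_i$. Given the decorated tree and $\xi$, with positive probability $\cn$ has no atom in $\bra\emptyset\xi\times[0,s]$. On this event all the times $t_{ik}$ agree in the two trees, and so do the cut-trees. The claim follows.

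The notches divide $T$ into pieces whose masses form a probability vector $p$, and the move does not change the pieces. Iterate the move, and let $X_n$ be the piece picked at step $n$, with $X_0$ the piece of the initial root. Given the initial decorated tree, $X_1,X_2,\dots$ are iid with law $p$. If $X_n\ne X_{n-1}$, step $n$ detaches $X_n$ from its parent and makes it the parent of $X_{n-1}$. After $n$ steps, the pieces $X_1,\dots,X_n$ are therefore linked as in the construction of the $p$-tree from the sequence $X_n,X_{n-1},\dots,X_1$.

Let $G^n$ be the matrix of the numbers of notches between $k$ independent $\mas$-samples after $n$ steps, and let $\phi$ be bounded and continuous. Let $\psi_t(p)$ be the mean of $\phi(G/t)$, where $G$ is the matrix of distances between $k$ independent $p$-samples in the $p$-tree. What we have shown implies
\begin{equation}\label{eq:decouple}
 \Es\big[g(T)\phi(G^0/t)\big]=\lim_{n\to\infty}\Es\big[g(T)\phi(G^n/t)\big]=\Es\big[g(T)\psi_t(p)\big].
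\end{equation}

Now let $t\to\infty$. Each shape of the subtree spanned by finitely many uniform leaves has edge-length density $Le^{-L^2/2}$, where $L$ is the total length (\cite{Aldous}). With two, three and four leaves, this gives
\[
 \Es\sum_ip_i^2\sim t^{-2},\qquad \Es\sum_ip_i^3=O(t^{-4}),\qquad \Es\Big(\sum_ip_i^2\Big)^2\sim t^{-4}.
\]
In the last estimate, the main term comes from the shape in which the two paths are disjoint. Thus $t\|p\|_2\to1$ and $t\|p\|_\infty\to0$ in probability.

Write $D^{(k)}=(D_{ij},\ 1\le i,j\le k)$ for the distances between the samples in $T$. The theorem of Camarri and Pitman gives $\psi_t(p)\to\Es[\phi(D^{(k)})]$ in probability, while $G^0/t\to D^{(k)}$ by the law of large numbers. By \eqref{eq:decouple}, $g(T)$ is uncorrelated with every $\phi(D^{(k)})$. These matrices determine the unrooted tree, so $g$ is constant, and hence so is $f$.
\end{proof}

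\begin{proof}[Proof of Theorem \ref{th:mixing}]
We use an argument of Foguel (\cite{Foguel}). Let $f$ have mean zero. Then
\[
 \big\|(I-U^*U)^{1/2}U^nf\big\|_2^2=\|U^nf\|_2^2-\|U^{n+1}f\|_2^2\longrightarrow0.
\]
Every weak limit point $v$ of $(U^nf)$ thus has mean zero and satisfies $\|Uv\|_2=\|v\|_2$. By Proposition \ref{prop:strict}, $v=0$. So $U^nf\to0$ weakly, which is the first assertion. The second follows by taking for $f$ an indicator function and approximating the density of the initial law in $L^1$ by bounded functions.
\end{proof}

\section*{Technical appendix}

We prove here the two lemmas of Section 1 and the bound on diameters used in Section 2. The first proof is close to arguments of \cite{AP} and \cite[Lemma 2]{BM}.

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Fix $s\le t<\infty$ and $\eta>0$. Take a grid of $[s,t]$ with mesh at most $\eta$ and at most $t/\eta+2$ points, including $s$ and $t$. By the paintbox theorem, the probability that at some grid time a block of frequency at least $\eta$ avoids $\{1,\dots,I\}$ is at most $(t/\eta+2)\eta^{-1}(1-\eta)^I$. Off this event, consider an index $i$ and the last grid time, if any, at which $m_i\ge\eta$. Up to that time, $i$ shares its block with some $k\le I$. Therefore
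\[
 0\le H(s,t)-\max_{k\le I}\int_s^tm_k(u)\,du\le\eta(1+t).
\]
Moreover, replacing $m_i(u)$ by $n^{-1}\#\{k\le n:t_{ik}>u\}$ causes an $L^1$ error of at most $2n^{-1/2}$. So $H(s,t)$ and the truncated entries of $D'$ are approximated, uniformly over $\ca$, by continuous functions of $(t_{ik}\wedge t,\ i,k\le n)$.

For a bipartition $A$ of $\{1,\dots,n\}$, let $l_A\ge0$ be the length of the set of points that induce this bipartition in the tree spanned by these indices. It is a continuous function of $D$. We can realize $t_{ik}$ as the minimum of $E_A/l_A$ over the bipartitions separating $i$ from $k$, with iid standard exponential variables $E_A$. Hence the law of $(t_{ik}\wedge t,\ i,k\le n)$ is continuous in $P$. This proves (a), the uniformity coming from the fact that $h_P(\cdot,t)$ is $1$-Lipschitz.

For (b), note that $h_P(t)\le\liminf_jh_{P^j}(t)$, by (a) and monotone convergence. Truncation at $t$ changes the entries of $D'$ by at most $2H(t,\infty)$, and changes $h_P(s)$ by at most $h_P(t)$. The same holds for $P^j$. We conclude by letting $j$, and then $t$, tend to infinity.
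\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Almost surely $H(t,\infty)\to0$. The array $D'$ spans the genealogical tree of the blocks, in which a block accumulates length at a rate equal to its frequency. The part up to time $t$ has length at most $t$, so it is totally bounded, and every point is within distance $H(t,\infty)$ of it. Hence $T'$ is compact.

If $F$ is a continuous function of the distances to $0,\dots,k$, then $(F(i),\ i>k)$ is exchangeable, so its averages converge a.s. By the Stone--Weierstrass theorem, the empirical measures converge to a probability measure $\mas'$ on $T'$. Sampling from the $n$th empirical measure and letting $n\to\infty$, exchangeability gives $[T']=KP$. In particular, all indices $i\ge1$ lie in the support of $\mas'$, since this can be read from the array and holds for samples from $\mas'$.

Now let $P=[T]$. Since $\inf_{k\ne i}D_{ik}=0$, the index $i$ is a.s.\ not a singleton at any given time. So $m_i(t)>0$ for all $t$. An atom of $\mas$ would make $H(0,\infty)$ infinite, so $t_{ik}<\infty$ for $i\ne k$. Thus, in $T'$, no index $i\ge1$ equals or is an ancestor of another. It follows that $\mas'$ is diffuse and carried by the leaves. Cuts occur at distinct times and avoid branching points, so $T'$ is binary.

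It remains to see that $\mas'$ has full support. Let $B$ be the block of $i$ at a rational time $t$, with frequency $|B|>0$. Suppose that the subtree of $T$ spanned by $B$ has finite length. Then $B$ is split into at most $1+N_u$ blocks at time $t+u$, where $N$ is conditionally a Poisson process with finite rate. By the Cauchy--Schwarz inequality,
\[
 \lim_{n\to\infty}\frac1n\sum_{k\le n,\ k\in B}m_k(t+u)\ge\frac{|B|^2}{1+N_u}.
\]
The right-hand side is not integrable in $u$. By Fatou's lemma, the left-hand side has integral at most $H(0,\infty)<\infty$. So the length is infinite, and $B$ splits immediately after time $t$. Branching points are therefore dense on $\bra0i$. The subtrees grafted there are disjoint and each contains an index. By compactness, only finitely many have height larger than a given positive number. Hence the indices are dense in $T'$.
\end{proof}

\begin{lemma}\label{lem:diam}
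Let $T$ be a tree of length $L\in[1,\infty)$, and let $t_0\ge3$. With probability at least $1-2/t_0$, all fragments at all times $t\ge t_0$ have diameter at most $30\log(Lt)/t$.
\end{lemma}

\begin{proof}
Fix $t\ge3$ and let $r=3\log(Lt)/t$. A maximal $r$-separated subset of $T$ has at most $1+2L/r\le Lt$ points. For each pair of them at distance at least $3r$, take the path joining them and remove a length $r$ at each end. This gives at most $(Lt)^2$ paths of length at least $r$, and every path of length $5r$ contains one of them. So the probability that some fragment at time $t$ has diameter larger than $5r$ is at most $(Lt)^2e^{-tr}\le1/t$. We sum over $t=2^kt_0$, $k\ge0$, and use that diameters decrease with time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R. Abraham and J.-F. Delmas, Record process on the Continuum Random Tree, \emph{ALEA} 10 (2013), 225--251.

\bibitem{ABH} L. Addario-Berry, N. Broutin and C. Holmgren, Cutting down trees with a Markov chainsaw, \emph{Ann. Appl. Probab.} 24 (2014), 2297--2339.

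\bibitem{ADG} L. Addario-Berry, D. Dieuleveut and C. Goldschmidt, Inverting the cut-tree transform, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 1349--1376.

\bibitem{AG} M. Albenque and C. Goldschmidt, The Brownian continuum random tree as the unique solution to a fixed point equation, \emph{Electron. Commun. Probab.} 20 (2015), no. 61.

\bibitem{Aldous} D. Aldous, The continuum random tree III, \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{AP} D. Aldous and J. Pitman, The standard additive coalescent, \emph{Ann. Probab.} 26 (1998), 1703--1726.

\bibitem{BM} J. Bertoin and G. Miermont, The cut-tree of large Galton--Watson trees and the Brownian CRT, \emph{Ann. Appl. Probab.} 23 (2013), 1469--1493.

\bibitem{BW1} N. Broutin and M. Wang, Cutting down $\mathbf p$-trees and inhomogeneous continuum random trees, \emph{Bernoulli} 23 (2017), 2380--2433.

\bibitem{BW2} N. Broutin and M. Wang, Reversing the cut tree of the Brownian continuum random tree, \emph{Electron. J. Probab.} 22 (2017), no. 80.

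\bibitem{CP} M. Camarri and J. Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, \emph{Electron. J. Probab.} 5 (2000), no. 2.

\bibitem{CM} N. Curien and C. Marzouk, R\'emy's diffusion on Brownian trees, arXiv:2606.27035.

\bibitem{Dieuleveut} D. Dieuleveut, The vertex-cut-tree of Galton--Watson trees converging to a stable tree, \emph{Ann. Appl. Probab.} 25 (2015), 2215--2262.

\bibitem{EP} S. J. Eigen and V. S. Prasad, Multiple Rokhlin tower theorem: a simple proof, \emph{New York J. Math.} 3A (1997), 11--14.

\bibitem{EPW} S. N. Evans, J. Pitman and A. Winter, Rayleigh processes, real trees, and root growth with re-grafting, \emph{Probab. Theory Related Fields} 134 (2006), 81--126.

\bibitem{Foguel} S. R. Foguel, Powers of a contraction in Hilbert space, \emph{Pacific J. Math.} 13 (1963), 551--562.

\bibitem{GPW} A. Greven, P. Pfaffelhuber and A. Winter, Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees), \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

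\bibitem{Gufler} S. Gufler, A representation for exchangeable coalescent trees and generalized tree-valued Fleming--Viot processes, \emph{Electron. J. Probab.} 23 (2018), no. 41.

\bibitem{Hoscheit} P. Hoscheit, Fluctuations for the number of records on subtrees of the Continuum Random Tree, arXiv preprint, December 2012.

\bibitem{Janson} S. Janson, Random cutting and records in deterministic and random trees, \emph{Random Structures Algorithms} 29 (2006), 139--179.

\bibitem{LeGall} J.-F. Le Gall, The uniform random tree in a Brownian excursion, \emph{Probab. Theory Related Fields} 96 (1993), 369--383.

\bibitem{MM} A. Meir and J. W. Moon, Cutting down random trees, \emph{J. Austral. Math. Soc.} 11 (1970), 313--324.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{Panholzer} A. Panholzer, Cutting down very simple trees, \emph{Quaest. Math.} 29 (2006), 211--227.

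\end{thebibliography}

\end{document}
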